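\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{numberfirst}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.}{.5em}
  {\thmnumber{#2}\thmname{ #1}\thmnote{ (#3)}}
\theoremstyle{numberfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{numbered}{\medskipamount}{\medskipamount}{}{}{\bfseries}{}{.5em}
  {\thmnumber{#2}\thmnote{ #3}}
\theoremstyle{numbered}
\newtheorem{para}[theorem]{}

\newcommand{\defterm}[1]{\underline{\emph{#1}}}
\newcommand{\THS}{{\sf THS}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Hyperfinite Models of Compact Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
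\maketitle

\begin{abstract}
We determine which compact semigroups with smooth multiplication, and more
generally with no infinite descending chain of idempotents, are quotients of
hyperfinite semigroups by indiscernibility relations. This extends Turing's
theorem on finite approximations of Lie groups. We also find all sets of field
axioms that a computer arithmetic can satisfy exactly.
\end{abstract}

\section*{Introduction}

A continuous operation can always be imitated on a large finite set: one
chooses a fine grid and rounds the results. Rounding usually destroys the laws
that the operation obeys. It is natural to ask when this loss is forced, and
when a better finite system would keep a given law exactly.

This question is a basic one for the Theory of Hyperfinite Sets \THS{} of
P.~Andreev and E.~Gordon \cite{AG}. All sets of that theory are finite, and a
continuous structure arises from a hyperfinite one when indiscernible elements
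are identified. The question is then which laws of the continuous structure can
be present before the identification.

For compact groups the answer goes back to A.~Turing \cite{Tu}: a compact group
is approximable by finite groups if and only if its identity component is
abelian. This theorem has been reproved and extended in several directions
\cite{AGG}, \cite{Ge}, \cite{NST}, \cite{CHP}, all of them concerning groups or
their homogeneous spaces. L.~Glebsky and E.~Gordon \cite{GG} showed that a
locally compact group approximable by finite semigroups is approximable by
finite groups. So the composition of rotations of three-dimensional space
cannot be rounded associatively. From their results it was deduced in
\cite{GGH} that the field $\R$ is not approximable by finite associative rings;
the version for \THS{} is in \cite[\S7]{AG}, and a structure theory of finite
approximate rings was recently given in \cite{KM}.

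Many associative operations are not group operations. Examples are the
multiplication of stochastic matrices, the composition of quantum channels and
the convolution of probability measures. The arguments used for groups, which
rest on averaging and on finite subgroups, do not apply to them, and we know of
no earlier criterion for their approximability.

In this paper we give such a criterion. With each idempotent $e$ of a compact
semigroup $S$ one associates the monoid $eSe$ and its group of units $H_e$. We
call $H_e$ \emph{isolated} if it is open in $eSe$. Suppose that $S$ has no
infinite descending chain of idempotents; this holds whenever the
multiplication is continuously differentiable. We prove that \emph{$S$ is
approximable by finite semigroups if and only if all its isolated subgroups
have abelian identity components} (Theorem~\ref{main} and
Corollary~\ref{criterion}). The isolated subgroups also determine which finite
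groups have to occur inside the approximating semigroups.

Thus Turing's obstruction is the only one, and it acts only when the offending
group is isolated. In particular, every smooth associative operation on a
connected compact set with a zero can be rounded associatively, whatever groups
it contains. The condition is necessary for all compact semigroups. We prove
its sufficiency also for inverse limits of semigroups with the chain condition,
but not for all compact semigroups.

The finite semigroups that we construct are not grids. They are transition
semigroups of automata that evaluate long products. Such an automaton inserts
idempotents into a product at places where they hardly change its value, and so
reduces the problem to smaller monoids. The main point is to choose the places
in such a way that joining two products creates a bounded number of errors,
with a bound that does not depend on the accuracy. The construction uses two
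familiar devices. One is the induction on the alphabet known from the
Krohn--Rhodes theory and the method of local divisors \cite{Ei}, \cite{DK}. The
other is the marking of a word by a local rule, with separate treatment of its
periodic parts, as in Krieger's marker lemma \cite{Kr} and in string
synchronizing sets \cite{KK}.

In the last section we turn to the problem, raised in \cite{AG} and \cite{GGH},
of the best algebraic properties available to a computer arithmetic. For the
field axioms we solve it completely. Associativity of multiplication is
impossible by itself, and so is either distributive law by itself. All the
remaining axioms can hold together.

\section{Approximations and hyperfinite models}

We argue in ordinary mathematics. By \cite[\S5]{AG} the results hold in \THS{}
for thin classes, with ``finite'' read as ``small''. The axioms of \THS{} are
used only in \ref{models}, \ref{equivalence} and \ref{axioms}.

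\begin{para}
A \defterm{compact semigroup} is a nonempty compact metrizable space $S$ with a
jointly continuous associative multiplication. We write $S^1$ for $S$ with a
new isolated identity $1$. If $d_0$ is a compatible metric on $S^1$, then so is
$d(x,y)=\sup_{a,b\in S^1}d_0(axb,ayb)$. We always use this metric. It satisfies
\[
   d(xy,x'y')\le d(x,x')+d(y,y').
\]
\end{para}

\begin{para}\label{facts}
Idempotents are ordered by putting $f\le e$ iff $f\in eSe$. The group of units
of $eSe$ is denoted by $H_e$. We use the following standard facts \cite{CHK}.
Every compact semigroup has a least ideal. This ideal contains an idempotent,
and an idempotent $e$ belongs to it iff $eSe=H_e$. Each $H_e$ is a compact
topological group. If $x,y\in eSe$ and $xy\in H_e$, then $x,y\in H_e$.
\end{para}

\begin{para}
An \defterm{$\e$-approximation} of $S$ is a finite semigroup $T$ with a map
$j:T\to S$ such that every point of $S$ is within $\e$ of $j(T)$ and
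\[
   d\bigl(j(st),j(s)j(t)\bigr)\le\e\qquad(s,t\in T).
\]
We say that $S$ is \defterm{approximable} by a class of finite semigroups if it
has an $\e$-approximation in this class for every $\e>0$. This is the notion of
\cite{GGH}; it does not depend on the metric.
\end{para}

\begin{proposition}\label{limits}
Fix a class of finite semigroups.
\begin{enumerate}
\item A continuous homomorphic image of an approximable compact semigroup is
approximable.
\item If for every $\e>0$ there is a continuous homomorphism $\pi$ of $S$ onto
an approximable compact semigroup with fibres of diameter less than $\e$, then
$S$ is approximable.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) follows from uniform continuity. In (2), compactness gives $\delta>0$ such
that $d(\pi x,\pi y)\le\delta$ implies $d(x,y)\le\e$. Compose a
$\delta$-approximation of the image with any section of $\pi$.
\end{proof}

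\begin{theorem}[Turing]\label{turing}
A compact metrizable group $G$ is approximable by finite groups iff its
identity component $G^0$ is abelian.
\end{theorem}

For Lie groups the necessity is proved in \cite{Tu}; see
\cite[Theorem~2.2]{CHP} for this form. Conversely, if $G^0$ is a torus of index
$m$, the class of the extension is annihilated by $m$, so some finite subgroup
meets every component. Its products with the groups $\{x\in G^0:x^n=1\}$
approximate $G$. The general case follows from the Peter--Weyl theorem and
Proposition~\ref{limits}.

\begin{para}\label{models}
Following \cite[\S7]{AG}, a \defterm{hyperfinite model} of a locally compact
algebra $X$ consists of a set $r$ with operations, a $\sigma$-class
$R_b\subseteq r$ closed under them, and an indiscernibility congruence $\rho$
on $R_b$ such that $R_b/\rho$ is topologically isomorphic to $X$. Let
$\psi:R_b\to X$ be the quotient map. A base of the topology is formed by the
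classes $\{x:\psi^{-1}(x)\subseteq v\}$, where $v\subseteq R_b$ is a set. We
shall use the following consequence:
\begin{equation}\label{sandwich}
\begin{gathered}
 \text{if $K\subseteq U\subseteq X$, $K$ is compact and $U$ is open, then}\\
 \psi^{-1}(K)\subseteq u\subseteq\psi^{-1}(U)\text{ for some set }u.
\end{gathered}
\end{equation}
Indeed, let $\psi(a)\in K$ and let $v$ define a basic neighbourhood of
$\psi(a)$ inside $U$. By saturation there is a set relation $q\supseteq\rho$
such that the image of $a$ under $q\circ q$ lies in $v$. The image of $a$ under
$q$ is then contained in $\psi^{-1}(U)$ and contains the preimage of a
neighbourhood of $\psi(a)$. A small union of such images serves as $u$.

In particular, for compact $X$ the class $R_b$ is a set, and we may assume that
$R_b=r$.
\end{para}

The next proposition is the counterpart in \THS{} of the nonstandard
characterization of approximability given in \cite{GGH}.

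\begin{proposition}[\THS]\label{equivalence}
A compact semigroup has a hyperfinite model with associative multiplication iff
it is approximable by finite semigroups.
\end{proposition}
\begin{proof}
Given a model, apply \eqref{sandwich} to a finite cover of $S$ by small balls.
We get a partition of $r$ into a small number of sets and a map $j$, constant
on each of them, with $d(j(t),\psi(t))\le\e/3$. This $j$ satisfies the two
conditions for an $\e$-approximation. In terms of the numbered partition they
are expressed by a set formula with standard parameters, so Transfer gives a
standard $\e$-approximation.

Conversely, fix a finite numbered $1/k$-net $N_k$ for each small $k\ge1$. A
$1/n$-approximation $T$ gives maps $j_k:T\to N_k$, $k\le n$, such that $j_k$ is
a $4/k$-approximation and $d(j_k(t),j_l(t))\le 1/k+1/l$. By idealization
\cite[\S2]{AG} there is a set semigroup $r$ with such maps for all small $k$.
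Then $\psi=\lim j_k$ is a homomorphism with dense image, and its kernel $\rho$
is the intersection of the sets $\{(s,t):d(j_k(s),j_k(t))\le2/k\}$. The set
$\{t:d(j_k(t),x)\le2/k\}$ lies between the preimages of the closed balls of
radii $1/k$ and $3/k$ about $x$. By saturation it follows that $\psi$ is onto
and that $r/\rho$ has the topology of $S$. Since $S$ is thin, $\rho$ is an
indiscernibility relation \cite[\S7]{AG}.
\end{proof}

\section{Isolated subgroups}

\begin{para}
The group $H_e$ is called \defterm{isolated} if it is open in $eSe$. We say
that $S$ satisfies the \defterm{chain condition} if it has no infinite sequence
of idempotents $e_1>e_2>\cdots$.

From now on $\G$ is a nonempty class of finite groups closed under subgroups,
homomorphic images and extensions. The main examples are all finite groups, the
solvable groups and the trivial groups. A \defterm{$\G$-semigroup} is a finite
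semigroup all of whose subgroups belong to $\G$.
\end{para}

\begin{theorem}\label{main}
Let $S$ be a compact semigroup.
\begin{enumerate}
\item If $S$ is approximable by $\G$-semigroups, then every isolated subgroup
of $S$ is approximable by groups from $\G$.
\item If $S$ satisfies the chain condition, the converse holds.
\end{enumerate}
\end{theorem}

We prove (1) here. Its last step is the compact case of the argument of
\cite{GG}. The proof of (2) occupies the next two sections.

\begin{proof}[Proof of (1)]
Let $H=H_e$ be isolated. Take $\e$ so small that every point of $eSe$ within
$13\e$ of $H$ belongs to $H$. Let $(T,j)$ be an $\e$-approximation of $S$ by a
$\G$-semigroup, and choose $t_0\in T$ with $d(j(t_0),e)\le\e$. Then
\begin{equation}\label{corner}
   d\bigl(j(t_0st_0),\,e\,j(s)\,e\bigr)\le4\e\qquad(s\in T).
\end{equation}
Put $T_1=\{t\in t_0Tt_0:d(j(t),H)\le4\e\}$. By \eqref{corner} and the choice of
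$\e$, every $t\in t_0Tt_0$ with $d(j(t),H)\le9\e$ belongs to $T_1$. Hence $T_1$
is a subsemigroup. By \eqref{corner} again, every point of $H$ is within $5\e$
of $j(T_1)$.

For $t\in T_1$ choose $j_1(t)\in H$ within $4\e$ of $j(t)$. The map $j_1$ is
multiplicative up to $13\e$ and its image is $9\e$-dense in $H$. Let $u$ be an
idempotent in the least ideal of $T_1$. Then $uT_1u$ is a group, so it belongs
to $\G$. Given $h\in H$, choose $t\in T_1$ with $j_1(t)$ within $9\e$ of
$j_1(u)^{-1}hj_1(u)^{-1}$. Then $d(j_1(utu),h)\le35\e$. Thus $(uT_1u,j_1)$ is a
$35\e$-approximation of $H$.
\end{proof}

\section{Roundings}

Throughout this section and the next one $S$ is a fixed compact semigroup.

\begin{para}\label{automata}
An \defterm{automaton} has a finite set of states, an initial state, an action
of letters on states, and an output map defined on states. It computes the
function that sends a word to the output of the state reached on this word. It
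is a \defterm{$\G$-automaton} if the maps induced by nonempty words form a
$\G$-semigroup, called its transition semigroup. We need two facts.

(a) The \emph{registers}, which store the first $n$ or the last $n$ letters of
the input (all of it if it is shorter), are $\G$-automata. Their transition
semigroups have only trivial subgroups.

(b) Let two $\G$-automata work together as follows. The first reads the input.
At each step the second is fed a word, possibly empty, or is reset to its
initial state, according to the current letter and the state of the first. Then
this \emph{cascade} is a $\G$-automaton. Indeed, adjoining the identity and
constant maps creates no nontrivial subgroups, and $\G$-semigroups are closed
under wreath products because $\G$ is closed under extensions \cite{Ei}.
\end{para}

\begin{para}
An \defterm{alphabet in} $X\subseteq S$ is a finite set $A$ with a map
$a\mapsto[a]\in X$. We denote by $A^*$ the set of words over $A$ and by
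$[w]\in S^1$ the product of the values of the letters of $w$.

An \defterm{$\e$-rounding} on $A$ is a function $F:A^*\to S^1$, computed by a
$\G$-automaton, that sends the empty word to $1$ and all other words into $S$,
and satisfies
\[
   d(F(a),[a])\le\e,\qquad d\bigl(F(uv),F(u)F(v)\bigr)\le\e
   \qquad(a\in A,\ u,v\in A^*).
\]
For a long word $w$ the element $F(w)$ may be far from $[w]$. We call
$X\subseteq S$ \defterm{roundable} if every alphabet in $X$ has an
$\e$-rounding for every $\e>0$. The values of the rounding need not lie in $X$.
\end{para}

\begin{proposition}\label{simple}\
\begin{enumerate}
\item If $S$ is roundable, then it is approximable by $\G$-semigroups.
\item A closed subgroup approximable by groups from $\G$ is roundable.
\item The closure of a roundable set is roundable.
\item If $e$ is an idempotent and $eSe$ is roundable, then $eS$ is roundable.
\end{enumerate}
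\end{proposition}
\begin{proof}
(1) Let $F$ be an $\e$-rounding on a finite $\e$-net, and let $T$ be the
transition semigroup of its automaton. Put $j(t)=F(w)$ for any nonempty word
$w$ inducing $t$. This is a $2\e$-approximation.

(2) Take an $\e$-approximation $(G,j)$, choose $g_a\in G$ with
$d(j(g_a),[a])\le\e$, and put $F(a_1\dots a_n)=j(g_{a_1}\cdots g_{a_n})$ for
$n\ge1$.

(3) Move the value of each letter by at most $\e$ into the roundable set. An
$\e$-rounding on the new alphabet is a $2\e$-rounding on the old one.

(4) Let $A$ be an alphabet in $eS$. For $a\in A$ take a new letter $\bar a$
with value $[a]e\in eSe$, and let $F'$ be an $\e$-rounding on the new letters.
Put
\[
   F(a_1\dots a_n)=e\,F'(\bar a_1\dots\bar a_{n-1})\,[a_n].
\]
This function is computed by a cascade of a register and the automaton for
$F'$, and $F(a)=[a]$. For words $x,y$ and letters $a,b$ we have
\[
   F(xa)F(yb)=eF'(\bar x)[\bar a]F'(\bar y)[b],\qquad
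   F(xayb)=eF'(\bar x\bar a\bar y)[b].
\]
These elements are at distance at most $3\e$.
\end{proof}

\begin{para}\label{construction}
The following construction will be used twice. Let $R$ be a roundable right
ideal of $S$. Let $A$ be an alphabet in $S$ and $C$ an alphabet in $R$,
disjoint from $A$. Let $F_0:A^*\to S^1$ be computed by a $\G$-automaton and
take the value $1$ exactly on the empty word. The set
\[
   B=\{[c]F_0(u):c\in C,\ u\in A^*\}
\]
is a finite subset of $R$. So for any $\eta>0$ there is an $\eta$-rounding $F'$
on $B$. For $u_i\in A^*$ and $c_i\in C$ put
\[
   \Phi(u_0c_1u_1\dots c_nu_n)=F_0(u_0)\,F'(b_1\dots b_n),
   \qquad b_i=[c_i]F_0(u_i)\in B.
\]
Then $\Phi$ agrees with $F_0$ on $A^*$, and $d(\Phi(c),[c])\le\eta$ for
$c\in C$.
\end{para}

\begin{proposition}\label{glue}
The function $\Phi$ is computed by a $\G$-automaton. Let
$W,W'\in(A\cup C)^*$, let $u$ be the longest suffix of $W$ in $A^*$, and let
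$u'$ be the longest prefix of $W'$ in $A^*$. Then
\[
   d\bigl(\Phi(WW'),\Phi(W)\Phi(W')\bigr)\le
   d\bigl(F_0(uu'),F_0(u)F_0(u')\bigr)+5\eta.
\]
\end{proposition}
\begin{proof}
Run the automaton for $F_0$, resetting it at each letter of $C$. Two registers
keep $F_0(u_0)$ and the last letter of $C$ read. When $c_{i+1}$ is read, with
$i\ge1$, feed $b_i$ to the automaton for $F'$. The final states of these four
automata determine $b_n$, and hence the value of $\Phi$. So the first assertion
follows from \ref{automata}.

Write $\Phi(W')=F_0(u')F'(y)$, where $y\in B^*$ is the word formed from $W'$.
If $W=u$, then $\Phi(WW')=F_0(uu')F'(y)$ and the inequality is clear. Otherwise
let $c$ be the last letter of $C$ in $W$, and put $b=[c]F_0(u)$,
$b'=[c]F_0(uu')$. For some $x\in B^*$ we have
\[
   \Phi(W)=F_0(u_0)F'(xb),\qquad\Phi(WW')=F_0(u_0)F'(xb'y).
\]
It remains to note that $F'(xb)$ is within $2\eta$ of $F'(x)b$, and $F'(xb'y)$
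is within $3\eta$ of $F'(x)b'F'(y)$.
\end{proof}

\begin{corollary}\label{union}
The union of a roundable set and a roundable right ideal is roundable. Any
union of roundable right ideals is a roundable right ideal.
\end{corollary}
\begin{proof}
If $F_0$ is an $\eta$-rounding, then $\Phi$ is a $6\eta$-rounding. This gives
the first assertion. The second follows by induction, since an alphabet is
finite.
\end{proof}

\section{Inserting idempotents}

\begin{proposition}\label{insertion}
Let $A$ be a nonempty alphabet in $S$ and let $K$ be the closed subsemigroup
generated by the values of its letters. Suppose that all idempotents of $K$ lie
in a roundable right ideal $R$. Then $A$ has an $\e$-rounding for every $\e>0$.
\end{proposition}

The proof takes up \ref{constants}--\ref{conclusion}. We put $\delta=\e/9$.

Recall that a nonempty word is \emph{primitive} if it is not a proper power. A
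primitive word $p$ occurs in a power of $p$ only at positions divisible by its
length $|p|$. We also use the theorem of Fine and Wilf \cite{FW}: a word with
periods $q,q'$ and length at least $q+q'-\gcd(q,q')$ has period $\gcd(q,q')$.

\begin{para}[Constants]\label{constants}
There is $N\ge1$ such that for every word $z$ of length $N$ one can choose a
nonempty prefix $x(z)$ and an idempotent $e(z)\in K$ with
\begin{equation}\label{absorb1}
   d\bigl([x(z)]\,e(z),\,[x(z)]\bigr)\le\delta.
\end{equation}
Indeed, suppose that for each $n$ a word $z_n$ of length $n$ admits no such
choice. By total boundedness, $z_n$ has for $n\ge2$ nonempty prefixes $x_n$ and
$x_ny_n\ne x_n$ with $d([x_n],[x_ny_n])\to0$. Along a subsequence, $[x_n]\to x$
and $[y_n]\to y$, where $xy=x$. The nonempty closed subsemigroup
$\{s\in K:xs=x\}$ contains an idempotent $e$. Then $d([x_n]e,[x_n])\to0$, a
contradiction.

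Let $P$ contain exactly one cyclic conjugate of each primitive word of length
at most $N$. For $p\in P$ let $e_p$ be an idempotent in the closure of the
positive powers of $[p]$. It commutes with $[p]$. If
$d([p]^k,e_p)\le\delta/2$, then
\begin{equation}\label{absorb2}
   d\bigl([p]^ke_p,\,[p]^k\bigr)\le\delta,
\end{equation}
and this inequality persists when $k$ increases. Fix $k\ge1$ for which it holds
for all $p\in P$. Put
\[
   m=k+3N,\qquad D=2mN,
\]
and fix a linear order on the words of length $2N$.
\end{para}

\begin{para}[Sites]\label{sites}
The \emph{cuts} of a word $w\in A^*$ are the numbers $0,\dots,|w|$, and
$w[i,i']$ is the factor between the cuts $i$ and $i'$. The \emph{window} at $i$
is $w[i,i+2N]$; it exists if $i+2N\le|w|$. A window is \emph{aperiodic} if it
has no period $\le N$. We declare certain cuts to be \emph{sites}. Each site
gets a label, which is an idempotent of $K$, and a support, which is an
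interval of cuts ending at the site.

A cut $i$ is a \defterm{marker} if the window at $i$ is aperiodic and greater
than all aperiodic windows at cuts $i'$ with $0<|i-i'|\le N$. In this case put
$z=w[i,i+N]$. The cut $i+|x(z)|$ is a site with label $e(z)$ and support
$[i,i+|x(z)|]$.

For $p\in P$, a cut $i$ is a \defterm{$p$-site} if
$w[i-m|p|,i+m|p|]$ exists and equals $p^{2m}$. This factor is its \emph{zone}.
The label is $e_p$ and the support is $[i-k|p|,i]$. Such sites are called
\emph{periodic}. A \defterm{run} is a maximal arithmetic progression of
$p$-sites with difference $|p|$.

These sites have the following properties.

(a) \emph{The support of a marker site meets the support of no other site.}
Distinct markers are more than $N$ apart, so their supports are disjoint. The
zone of a periodic site extends at least $3N$ beyond its support on both sides.
If this support met the support of a marker site, the zone would contain the
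window at the marker, and this window would not be aperiodic.

(b) \emph{If the zones of a $p$-site and a $p'$-site overlap in at least $2N$
letters, then $p=p'$ and the sites belong to one run.} The overlap has period
$\gcd(|p|,|p'|)$. Since $p,p'$ are primitive, they have equal length and are
conjugate, so $p=p'$. The overlap contains one of the $2m$ copies of $p$ that
form the first zone. Hence the sites are congruent modulo $|p|$, and the union
of the zones is a power of $p$. The assertion follows.

(c) \emph{A site in the support of a periodic site belongs to the same run.} It
is periodic by (a), and the two zones overlap in at least $3N$ letters.

In particular a cut receives at most one label. Let $C$ be an alphabet of new
letters whose values are the idempotents $e(z)$ and $e_p$. It is an alphabet in
$R$. Let $\sigma(w)\in(A\cup C)^*$ be obtained from $w$ by inserting at each
site its label.
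\end{para}

\begin{para}[Gaps]\label{gaps}
\emph{There is $L$ such that no word $\sigma(w)$ contains $L$ consecutive
letters of $A$.}

Two aperiodic windows at distinct cuts at most $N$ apart are different words,
since otherwise they would have a period $\le N$. So if the window at $i$ is
aperiodic and $i$ is not a marker, there is a greater aperiodic window within
$N$ of $i$. Repeating this step, we find a marker within $N|A|^{2N}$ of $i$.

Now consider a factor of $w$ of length $(2m+1)N$ that contains no aperiodic
window. Two consecutive windows in it overlap in $2N-1$ letters. By the theorem
of Fine and Wilf the overlap, and hence each of the two windows, has as a
period the greatest common divisor of their least periods. Thus all its windows
have the same least period $q\le N$. The whole factor then has period $q$ and
contains $p^{2m}$ for some $p\in P$.

So every factor of length $(2m+1)N$ has a site within $N(|A|^{2N}+1)$ of it,
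and the assertion follows.
\end{para}

\begin{para}[Joining two words]\label{junction}
\emph{For any $u,v\in A^*$ there are factorizations}
\[
   \sigma(uv)=XYZ,\qquad\sigma(u)=XY_1,\qquad\sigma(v)=Y_2Z
\]
\emph{such that $|Y|,|Y_1Y_2|\le4D+1$ and $d([Y],[Y_1Y_2])\le8\delta$.}

We regard the cuts of $u$ and $v$ as cuts of $uv$, and put $c=|u|$. Whether $i$
is a marker depends only on the part of the word between $i-N$ and $i+3N$. So
the markers of $uv$ agree with those of $u$ and $v$ outside the open interval
$(c-3N,c+N)$. This interval contains at most four markers of $uv$, at most one
of $u$ and at most one of $v$. The supports of their sites lie within $D$
of~$c$.

Every periodic site of $u$ or $v$ is a periodic site of $uv$. Call these sites
\emph{old}, and the other periodic sites of $uv$ \emph{new}. The zone of a new
site contains $c$, so the site lies within $mN$ of $c$. This zone extends at
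least $2N$ to the left of $c$ or at least $2N$ to the right of it. By
\ref{sites}(b), the new sites therefore belong to at most two runs.

Let $Y$, $Y_1$, $Y_2$ be the parts of $\sigma(uv)$, $\sigma(u)$, $\sigma(v)$
that lie over the closed interval $[c-D,c+D]$. Outside this interval the sites
and labels agree, so we have the required factorizations and bounds on length.
We now delete labels from $Y$ and $Y_1Y_2$ until the two words coincide.

First delete the labels of the markers that occur in only one of the two words.
By \ref{sites}(a), each of these labels $e(z)$ is immediately preceded by the
word $x(z)$. By \eqref{absorb1}, each deletion changes the value by at most
$\delta$. There are at most six of them.

Next take a run of $p$-sites of $uv$ that contains new sites. By
\ref{sites}(c), consecutive labels of this run are separated by exactly the
word $p$. If the run has an old site, it has one next to a new site, hence
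within $(m+1)N\le D$ of $c$. The label of this old site occurs in $Y$. Since
$e_p$ is idempotent and commutes with $[p]$, deleting the new labels of the run
does not change the value. If the run has no old site, then the run and the
support of its first site lie within $(m+k)N\le D$ of $c$. By \ref{sites}(c)
they give a factor of $Y$ with value
\[
   [p]^ke_p([p]e_p)^n=[p]^ke_p[p]^n
\]
for some $n\ge0$. By \eqref{absorb2}, deleting all labels of the run changes
the value by at most $\delta$.

After these deletions the two words are equal, and the total change is at most
$6\delta+2\delta$.
\end{para}

\begin{para}[End of the proof of Proposition~\ref{insertion}]\label{conclusion}
For $u\in A^*$ let $F_0(u)$ be the value of the prefix of $u$ of length
$\min(|u|,L)$. This function is computed by a register. Apply
\ref{construction} to $A$, $C$ and $F_0$, with $\eta$ so small that
$(48D+32)\eta\le\delta$, and put
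\[
   F(w)=\Phi(\sigma(w)).
\]
The label at a cut, if there is one, is determined by the part of the word
within $D$ of the cut. So a register holding the last $2D+1$ letters can feed
$\sigma(w)$, with delay $D$, to the automaton for $\Phi$. The final states of
the two determine $F(w)$. Thus $F$ is computed by a $\G$-automaton. A word of
one letter has no sites, so $F(a)=[a]$.

By \ref{gaps} and Proposition~\ref{glue}, whenever $WW'$ is a factor of some
word $\sigma(w)$ we have $d(\Phi(WW'),\Phi(W)\Phi(W'))\le5\eta$. By induction,
$d(\Phi(W),[W])\le6\eta|W|$ for every such factor $W$. In the notation of
\ref{junction} this gives
\begin{align*}
   d\bigl(F(uv),\,\Phi(X)[Y]\Phi(Z)\bigr)&\le10\eta+6\eta(4D+1),\\
   d\bigl(F(u)F(v),\,\Phi(X)[Y_1Y_2]\Phi(Z)\bigr)&\le10\eta+6\eta(4D+1).
\end{align*}
Hence $d(F(uv),F(u)F(v))\le8\delta+(48D+32)\eta\le\e$. \qed
\end{para}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
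We show first that $eSe$ is roundable for every idempotent $e$. By the chain
condition we may assume this for all idempotents $f<e$. By
Proposition~\ref{simple}(4) and Corollary~\ref{union}, the set
\[
   R=\bigcup_{f<e}fS
\]
is a roundable right ideal, possibly empty.

Put $M=eSe\setminus H_e$. We claim that the right ideal $MS$ is roundable. A
nonempty finite subset $A$ of $MS$ generates a closed subsemigroup contained in
the compact set $AS^1\subseteq MS$. By Proposition~\ref{insertion} it is
therefore enough to show that every idempotent $g\in MS$ lies in $R$. Write
$g=xs$ with $x\in M$, and put $f=ge=x(ese)$. Then $f\in M$ by \ref{facts}.
Since $eg=g$, we have $f^2=f$ and $fg=g$. So $f<e$ and $g\in fS\subseteq R$.
This proves the claim. Note that $M\subseteq MS$.

If $H_e$ is isolated, it is roundable by the hypothesis and
Proposition~\ref{simple}(2). Then $eSe\subseteq H_e\cup MS$ is roundable by
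Corollary~\ref{union}.

If $H_e$ is not isolated, some $h\in H_e$ is a limit of elements $x_n\in M$.
Every $h'\in H_e$ is then the limit of the elements $h'h^{-1}x_n\in M$. So
$eSe$ is the closure of $M$, and it is roundable by
Proposition~\ref{simple}(3).

This completes the induction. The union of all the sets $eS$ is now a roundable
right ideal that contains every idempotent. By Proposition~\ref{insertion}, $S$
is roundable, and Proposition~\ref{simple}(1) finishes the proof.
\end{proof}

\section{Smooth semigroups and their limits}

\begin{para}
A compact semigroup $S\subseteq\R^n$ is called \defterm{smooth} if its
multiplication is the restriction of a $C^1$ map $\mu$ defined on a
neighbourhood of $S\times S$. Nothing is assumed about the shape of $S$. Every
compact semigroup of matrices is smooth.
\end{para}

\begin{proposition}
A smooth compact semigroup satisfies the chain condition.
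\end{proposition}
\begin{proof}
An infinite descending chain has a convergent subsequence. So it gives pairs of
idempotents $e>f$ both tending to one point $a$. For each pair
\[
   \mu(e,e)-\mu(f,e)=e-f,\qquad\mu(e,f)-\mu(f,f)=0.
\]
Both left-hand sides equal $\partial_1\mu(a,a)(e-f)+o(|e-f|)$. Hence
$e-f=o(|e-f|)$, which is impossible.
\end{proof}

\begin{corollary}\label{criterion}
Let $S$ be a compact semigroup with the chain condition, for instance a smooth
one.
\begin{enumerate}
\item $S$ is approximable by finite semigroups, or equivalently has an
associative hyperfinite model, iff every isolated subgroup has abelian identity
component.
\item $S$ is approximable by finite semigroups without nontrivial subgroups iff
every isolated subgroup is trivial.
\item If $S$ is connected, it is approximable by finite semigroups iff the
groups in its least ideal are abelian. This holds whenever $S$ has a zero.
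\item All closed subsemigroups of $S$ are approximable by finite semigroups iff
$S$ has no closed subgroup isomorphic to $SU(2)$ or $SO(3)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) and (2) follow from Theorem~\ref{main}, Theorem~\ref{turing} and
Proposition~\ref{equivalence}.

(3) The monoid $eSe$ is connected, so $H_e$ is isolated iff $H_e=eSe$, that is,
iff $e$ is in the least ideal. In this case $H_e$ is connected.

(4) The two groups are not approximable. Conversely, every nonabelian compact
connected group contains one of them, since its commutator subgroup is a
central quotient of a product of compact simple Lie groups
\cite[Chapter~9]{HM}. The chain condition passes to closed subsemigroups, so
(1) applies to them.
\end{proof}

\begin{para}[Examples]
The closed unit ball of the quaternions is approximable, even by finite
semigroups without nontrivial subgroups. Its boundary $SU(2)$ is not
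approximable by finite semigroups, and neither is $SU(2)\cup\{0\}$. So, in
contrast to the case of compact groups, approximability does not pass to closed
subobjects.

Every closed semigroup of stochastic matrices is approximable by finite
semigroups. Indeed, $H_e$ acts faithfully by affine bijections on the image of
the probability simplex under $e$. This image is a polytope, so $H_e$ is
finite.
\end{para}

\begin{remark}
Let $S$ be semialgebraic with polynomial multiplication. Each $H_e$ has
finitely many components, so its identity component is abelian iff all its
elements close enough to $e$ commute. Hence the existence of an associative
hyperfinite model is equivalent to a first-order sentence about $\R$. For data
with rational coefficients it is decidable, by Tarski's theorem.
\end{remark}

\begin{proposition}\label{residual}
Theorem~\ref{main}(2) and Corollary~\ref{criterion} remain true if the points
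of $S$ are separated by continuous homomorphisms into compact semigroups with
the chain condition.
\end{proposition}
\begin{proof}
The chain condition passes to finite products and closed subsemigroups. By
compactness, $S$ therefore has continuous surjective homomorphisms
$\pi:S\to S'$ with arbitrarily small fibres, where $S'$ satisfies the chain
condition. By Proposition~\ref{limits} it is enough to show that every isolated
subgroup $H_{e'}$ of $S'$ is the image of an isolated subgroup of $S$.

Let $e$ be an idempotent in the least ideal of $Q=\pi^{-1}(H_{e'})$. Then
$\pi(e)=e'$, and $eQe$ is a group that maps onto $H_{e'}$. Since
$\pi(H_e)\subseteq H_{e'}$, we have $H_e=eQe=eSe\cap Q$. This set is open in
$eSe$, because $\pi(eSe)\subseteq e'S'e'$.
\end{proof}

\begin{remark}
Proposition~\ref{residual} covers all compact semigroups whose points are
separated by finite-dimensional representations. Among them are the closed
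convolution semigroups of probability measures on a compact metrizable group.
We do not know whether Theorem~\ref{main}(2) holds for every compact semigroup.
Our proof also gives no useful bound on the size of an $\e$-approximation.
\end{remark}

\section{Computer arithmetics}

A hyperfinite model $\langle r;\oplus,\odot\rangle$ of the field $\R$ is called
in \cite{AG} a \emph{hyperfinite computer arithmetic}. It is known that it
cannot be an associative ring \cite{AG}, \cite{GGH}. The following theorem
identifies the axioms responsible for this.

\begin{theorem}[\THS]\label{axioms}
A set of the usual field axioms holds in some hyperfinite computer arithmetic
iff it contains neither the associativity of multiplication nor a distributive
law.
\end{theorem}

The negative part holds at a fixed accuracy and does not involve overflow.

\begin{proposition}\label{finite}
Let $\e=10^{-4}$. Let $\langle T;\oplus,\odot\rangle$ be a finite algebra with
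a map $j:T\to\Q$ such that every point of $[-3,3]$ is within $\e$ of $j(T)$.
Suppose that
\[
   |j(a\oplus b)-(j(a)+j(b))|\le\e,\qquad|j(a\odot b)-j(a)j(b)|\le\e,
\]
each inequality holding whenever $j(a)$, $j(b)$ and the exact result lie in
$[-3,3]$. Then the associativity of $\odot$, the left distributive law and the
right distributive law each fail for some triple of elements of
$j^{-1}[-3,3]$.
\end{proposition}
\begin{proof}
By symmetry it is enough to treat associativity and the law
$a\odot(x\oplus y)=(a\odot x)\oplus(a\odot y)$. Assume that one of these holds
for all such triples.

Put $B_s=\{x:|j(x)|\le s\}$, $B=B_1$ and $\lambda_a(x)=a\odot x$. Choose
$u,v\in T$ with $j(u)$, $j(v)$ within $\e$ of $1/2$, $-1/2$ respectively. Then
$\lambda_u(B)\subseteq B_{0.51}$. We consider maps $\phi:B\to T$ such that
\begin{equation}\label{near}
   |j(\phi(x))-j(x)|\le0.02\qquad(x\in B).
\end{equation}
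In the associative case call $\phi$ \emph{good} if it is the restriction of
some $\lambda_t$ with $|j(t)-1|\le0.01$; this implies \eqref{near}. In the
distributive case call $\phi$ \emph{good} if it satisfies \eqref{near} and
$\phi(x\oplus y)=\phi(x)\oplus\phi(y)$ whenever $x,y,x\oplus y\in B$. In both
cases good maps exist.

We claim that for every good $\phi$ there is $a$ such that
$\lambda_a\phi\lambda_u$ is good. This will finish the proof. Indeed,
$\phi(B_{0.51})\subseteq B_{0.53}$, while $\phi(B)\not\subseteq B_{0.53}$.
Hence
\[
   \sharp\,\lambda_a\phi\lambda_u(B)\le\sharp\,\phi(B_{0.51})<\sharp\,\phi(B),
\]
which is impossible for a good map with image of least size.

\emph{The associative case.} Let $\phi=\lambda_t$. Then
$c=j(t\odot u)\in[0.49,0.51]$. Choose $a$ with $|j(a)-1/c|\le\e$ and put
$t'=a\odot(t\odot u)$. Then $\lambda_a\phi\lambda_u=\lambda_{t'}$ on $B$, and
$|j(t')-1|\le2\e$.

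\emph{The distributive case.} The map $\theta=\phi\lambda_u$ preserves sums in
the same sense as $\phi$, and $|j(\theta(x))-j(x)/2|\le0.03$ on $B$. So
$c=j(\theta(u))/j(u)$ lies in $[0.43,0.57]$. Put $g(x)=j(\theta(x))-c\,j(x)$.
Then $g(u)=0$ and
\[
   |g(x\oplus y)-g(x)-g(y)|\le2\e\qquad(x,y,x\oplus y\in B).
\]
We bound $g$ by a local form of the doubling argument of Hyers \cite{Hy}. Let
$M_s$ be the maximum of $|g|$ on $B_s$, and let $M=M_1$. Taking $x=y$ gives
$M_s\le M_{2s+\e}/2+\e$ when $2s+\e\le1$. Hence
\[
   M_{0.4}\le M/2+\e,\qquad M_{0.19}\le M/4+2\e,\qquad M_{0.09}\le M/8+2\e.
\]
Since $u\oplus v\in B_{0.09}$, we get $|g(v)|\le M/8+4\e$. Any $x\in B$ can be
brought into $B_{0.4}$, without leaving $B$, by adding $u$ or $v$ at most
twice. Therefore
\[
   M\le(M/2+\e)+2(M/8+6\e),
\]
that is, $M\le52\e$. Choose $a$ with $|j(a)-1/c|\le\e$; then $|j(a)|\le2.4$.
The map $\lambda_a\theta$ preserves sums, and for $x\in B$
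\[
   |j(\lambda_a\theta(x))-j(x)|\le\e+2.4\cdot52\e+\e<0.02.
\]
So it is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{axioms}]
Let $\psi:R_b\to\R$ be the quotient map of a hyperfinite computer arithmetic,
and let $\e=10^{-4}$. Apply \eqref{sandwich} to a finite cover of $[-10,10]$ by
short intervals. We get a set $u$ with
$\psi^{-1}[-10,10]\subseteq u\subseteq R_b$ and a set function $j:u\to\Q$ with
$|j-\psi|\le\e/10$. Put $j=10$ outside $u$. Then $r$ and $j$ satisfy the
hypotheses of Proposition~\ref{finite}, which holds for all sets by Transfer.
So $\odot$ is not associative and neither distributive law holds.

For the converse we adjust the fixed-point arithmetic of \cite[Example~2]{AG}.
Take an infinitely large $n$. Let $r=\{-n^2,\dots,n^2\}$, where $k$ represents
$k/n$, and put
\[
   k\oplus l=k+l,\qquad k\odot l=\lfloor kl/n\rfloor\pmod{2n^2+1}.
\]
Let $R_b$ consist of the $k$ with $k/n$ bounded, and let $k\,\rho\,l$ mean
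$k/n\approx l/n$. This is a hyperfinite computer arithmetic. It is an abelian
group under $\oplus$, and $\odot$ is commutative with identity $n\ne0$.

For $k\ne0$ let $k'\in r$ be an integer nearest to $n^2/k$, and redefine
$k\odot k'=k'\odot k=n$. Since $k'=n$ iff $k=n$, the element $n$ is still an
identity. Multiplication is still commutative, and now every nonzero element
has an inverse. Finally, $|kk'-n^2|\le|k|/2$, so $(k/n)(k'/n)\approx1$ for
nonzero $k\in R_b$. The modified system is therefore again a hyperfinite
computer arithmetic.
\end{proof}

\begin{remark}
The associative case of Proposition~\ref{finite} makes no use of addition. So
the multiplicative semigroup of $\R$ has no associative hyperfinite model,
although it is commutative and has only two idempotents. Thus compactness
cannot be replaced by local compactness in Corollary~\ref{criterion}.
\end{remark}

\end{document}
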